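\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Divided Powers and the Index of a Central Simple Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section*{Introduction}

In this paper we show that the divided powers of a Brauer class are controlled by its index.

Let $p$ be a prime and $F$ a field containing a primitive $p$-th root of unity, and also $\sqrt{-1}$ if $p=2$. By the theorem of Merkurjev and Suslin \cite{MS}, the class of a central simple $F$-algebra $A$ of exponent $p$ is a sum of symbols $s_1+\dots+s_m$ in $K_2(F)/p$. The element
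$$
\gamma_k(A)=\sum_{i_1<\dots<i_k}s_{i_1}\cdots s_{i_k}\ \in K_{2k}(F)/p
$$
of Milnor $K$-theory depends only on $A$. These operations were used by Kahn \cite{Kahn} to compare the symbol length with other invariants of a field, and by Baek and Merkurjev \cite{BM} in their work on invariants of simple algebras; see also \cite{Vial}.

Visibly $\gamma_k(A)=0$ if $A$ is equivalent to a product of fewer than $k$ symbol algebras. The question is whether $\gamma_k(A)=0$ as soon as $A$ has index less than $p^k$. One cannot answer it by counting symbols. A division algebra of index $p^j$ need not be a product of $j$ symbol algebras, and the known bounds for its symbol length are exponential in $j$, even after an extension of degree prime to $p$ ({\it cf.} \cite{BH}). The closest earlier work that we know of is that of Sivatski \cite{Sivatski}. For fields containing all $p$-primary roots of unity, he proved that $\gamma_k(A)=0$ for $k\geq2$ when $A$ has a cyclic splitting field. He also studied $\gamma_3$ in index $8$.

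We give a positive answer for all such fields, for every $p$ and every index. Only finitely many roots of unity are needed. For $n\geq1$, consider the following condition on a field $F$:
\begin{itemize}
\item[$(\mathrm{R}_n)$] either $F$ has characteristic $p$, or $F$ contains a primitive $p^n$-th root of unity and $-1$ is a $p^n$-th power in $F$.
\end{itemize}
The requirement on $-1$ is automatic for $p$ odd. Our main result concerns classes of arbitrary degree.

\begin{thm}\label{main}
Let $L/F$ be a finite field extension, let $p^j$ be the largest power of $p$ dividing $[L:F]$, and suppose that $F$ satisfies $(\mathrm{R}_{j+1})$. Let $x_1,\dots,x_r$ be homogeneous elements of positive degree in the kernel of
$$
K_*(F)/p\to K_*(L)/p ,
$$
and let $k_1,\dots,k_r$ be positive integers, with $k_i=1$ whenever $x_i$ has odd degree. If $k_1+\dots+k_r>j$, then
$$
\gamma_{k_1}(x_1)\cdots\gamma_{k_r}(x_r)=0 .
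$$
\end{thm}

In particular, if a product of $r$ classes is not zero, and $F$ satisfies $(\mathrm{R}_r)$, then every finite extension which kills all of them has degree divisible by $p^r$. The same method applies to algebras of higher exponent:

\begin{thm}\label{algebras}
Let $1\leq e\leq j$, and let $F$ be a field of characteristic different from $p$ which satisfies $(\mathrm{R}_{j+e})$. Let $A$ be a central simple $F$-algebra of exponent dividing $p^e$ and index dividing $p^j$. Then, for $k\geq1$, the order of $\gamma_k(A)\in K_{2k}(F)/p^e$ divides $p^{\nu(k)}$, where
$$
\nu(k)=\min\bigl(e,\ \max(0,\ j-e(k-1))\bigr).
$$
In particular, if $e=1$ then $\gamma_k(A)=0$ for all $k>j$. For every $p$, $e$ and $j$, there is such an algebra for which $\gamma_k(A)$ has order exactly $p^{\nu(k)}$ for all $k\geq1$.
\end{thm}

When $F$ has fewer roots of unity we do not obtain the sharp bound, and we do not know whether it holds. We do obtain a bound which is linear in $j$:

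\begin{thm}\label{general}
Let $F$ be any field, containing $\sqrt{-1}$ if $p=2$. Let $L/F$ be a finite field extension, $p^j$ the largest power of $p$ dividing its degree, and $I$ the kernel of $K_*(F)/p\to K_*(L)/p$. Then:
\begin{itemize}
\item[{\rm i)}] $I^{2j+1}=0$.
\item[{\rm ii)}] If $q$ is the smallest power of $p$ greater than $j$, and $x\in I$ has even positive degree, then $\gamma_k(x)=0$ for $k\geq q+j$.
\end{itemize}
\end{thm}

For instance, over any field of characteristic different from $2$ containing $\sqrt{-1}$, an algebra of exponent $2$ and index $2^j$ has $\gamma_k(A)=0$ for $k\geq3j$.

The proofs are short. Modulo $p$, the transfer along an extension of degree divisible by $p$ gives no information on the kernel of restriction. We therefore lift the classes to integral Milnor $K$-theory, where their products become highly divisible over $L$, and we descend this divisibility. The norm residue theorem allows us to cancel the degree afterwards. This use of the norm residue theorem, to exclude torsion from the cohomology of a field, is not new: it goes back to Bloch, and appears in all degrees in \cite{CTV}. For complex varieties, related constraints on the index in terms of the powers of a Brauer class were obtained from Hodge theory by Hotchkiss \cite{Hotchkiss}; we shall not use them.

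The paper has three sections. The first collects the results on Milnor $K$-theory that we need, constructs the divided powers, and proves a cancellation lemma (Lemma~\ref{cancel}).

The second contains the descent statement, Proposition~\ref{descent}. We deduce Theorems~\ref{main} and~\ref{algebras} from it, and give applications to splitting varieties and to Stiefel--Whitney classes.

In the last section we study the classes which vanish in the cyclotomic $\Z_p$-extension. They form an ideal of square zero on which the higher divided powers vanish (Lemmas~\ref{square} and~\ref{gammaJ}). This leads to Theorem~\ref{general}.

\medskip
\noindent{\bf Conventions.}
\begin{itemize}
\item $K_*$ always denotes Milnor $K$-theory, and $k_*(F)=K_*(F)/p$.
\item If $L=\prod L_i$ is a finite product of fields, $K_*(L)=\prod K_*(L_i)$.
\item The restriction of a class $x$ to $L$ is written $x_L$.
\item An element of a graded ring is \emph{decomposable} if it is a product of one or more elements of degree one.
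\item We put $\gamma_0(x)=1$ and $\gamma_1(x)=x$ in every degree. The notation $\gamma_k(x)$ with $k\geq2$ is used only when $x$ has even positive degree.
\end{itemize}

\section{Review of Milnor $K$-theory}

\subsection{Transfers, residues and the norm residue theorem}

We shall use the following results. The first three can be found in Chapter~7 of \cite{GSz}; see also \cite{BT} and \cite{Milnor}.

\begin{itemize}
\item[1.] If $L$ is a finite product of finite field extensions of $F$, there is a transfer $N=N_{L/F}:K_*(L)\to K_*(F)$. It satisfies $N(x_Ly)=xN(y)$, and $N(1)=\dim_FL$. If $E/F$ is a separable algebraic extension, then $N_{L/F}(y)_E=N_{L\otimes_FE/E}(y_{L\otimes_FE})$.

\item[2.] Let $v$ be a discrete valuation on a field $E$, with uniformizer $\pi$ and residue field $\kappa$. Let $K_*(\kappa)[\xi]$ be obtained by adjoining a graded commuting element $\xi$ of degree one with $\xi^2=\{-1\}\xi$. There is a homomorphism of graded rings
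$$
\Theta_\pi:K_*(E)\to K_*(\kappa)[\xi],\qquad x\mapsto s_\pi(x)+\xi\,\partial_v(x),
$$
which sends $\{\pi^iu\}$ to $i\xi+\{\bar u\}$ for every unit $u$. It commutes with extensions in which $\pi$ remains a uniformizer.

\item[3.] The sequence
$$
0\to K_n(F)\to K_n(F(t))\xrightarrow{(\partial_v)}\bigoplus_vK_{n-1}(\kappa(v))\to0,
$$
where $v$ runs over the closed points of the affine line, is split exact. Hence it remains exact modulo $p$.

\item[4.] (Rost, Voevodsky \cite{V2}, \cite{Vl}; Merkurjev and Suslin \cite{MS} for $n=2$.) If $F$ has characteristic different from $p$, the norm residue map
$$
K_n(F)/p^r\to H^n(F,\Z/p^r(n))
$$
is an isomorphism for all $n\geq0$ and $r\geq1$.

\item[5.] (Izhboldin \cite{Izh}.) If $F$ has characteristic $p$, then $K_n(F)$ has no $p$-torsion.
\end{itemize}

\subsection{Divided powers}

The construction below is well known (\cite{Kahn}, \cite{Vial}). We include it because we need it modulo powers of $p$, and also for the target of $\Theta_\pi$.

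\begin{defn}
A graded ring $B$ is \emph{admissible} if $B\simeq(\Lambda(P)/\mathfrak a)\otimes\Z/m$, where $m\geq1$, $\Lambda(P)$ is the exterior algebra of a free abelian group $P$, and $\mathfrak a$ is an ideal generated by decomposable elements.
\end{defn}

Suppose that $-1$ is an $m$-th power in $F$. Then $\{a,a\}=\{-1,a\}$ vanishes in $K_*(F)/m$, and this ring is admissible. Indeed we can take for $P$ the free abelian group on $F^\times$, and for $\mathfrak a$ the ideal generated by the kernel of $P\to F^\times$ and by the elements $[a]\wedge[1-a]$. In the same way $K_*(F)[\xi]/m$ is admissible.

\begin{lemma}\label{gamma}
Let $B$ be admissible and let $n>0$ be even. There are maps $\gamma_k:B_n\to B_{nk}$, for $k\geq1$, such that
$$
\gamma_k(s_1+\dots+s_l)=\sum_{i_1<\dots<i_k}s_{i_1}\cdots s_{i_k}\leqno(*)
$$
whenever the $s_i$ are decomposable. They commute with all homomorphisms of admissible graded rings, and they satisfy:
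\begin{itemize}
\item[{\rm 1)}] $\gamma_k(x+y)=\sum_{a+b=k}\gamma_a(x)\gamma_b(y)$;
\item[{\rm 2)}] $\gamma_k(cx)=c^k\gamma_k(x)$ for $c\in\Z$;
\item[{\rm 3)}] $\gamma_a(x)\gamma_b(x)=\binom{a+b}{a}\gamma_{a+b}(x)$;
\item[{\rm 4)}] $\gamma_a(\gamma_b(x))=\frac{(ab)!}{a!\,(b!)^a}\,\gamma_{ab}(x)$ for $b\geq1$;
\item[{\rm 5)}] $\gamma_k(uy)=0$ for $k\geq2$, $u\in B_1$ and $y\in B_{n-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
The ring $\Lambda(P)$ has no torsion. Its decomposable elements of degree $n$ commute and have square zero, and every element of degree $n$ is a sum of such elements. Hence, for $x\in\Lambda^n(P)$, the element $\gamma_k(x):=x^k/k!$ belongs to $\Lambda(P)$ and is given by $(*)$. Properties 1)--5) in $\Lambda(P)$ are immediate from this definition.

In positive degrees, the kernel $\mathfrak b$ of $\Lambda(P)\to B$ is additively generated by decomposable elements. So $(*)$ shows that $\gamma_k(y)\in\mathfrak b$ for $y\in\mathfrak b_n$ and $k\geq1$. By 1), $\gamma_k$ passes to the quotient $B$, together with all its properties. Finally, a homomorphism of graded rings preserves decomposable elements, and therefore commutes with $\gamma_k$ by $(*)$.
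\end{proof}

If $F$ contains a primitive $p^e$-th root of unity, we fix one. By (4.) it identifies $K_2(E)/p^e$ with the $p^e$-torsion of the Brauer group of $E$, for all extensions $E$ of $F$ and compatibly with restriction. This defines the classes $\gamma_k(A)$ of Theorem~\ref{algebras}.

\subsection{Cancellation}

\begin{lemma}\label{cancel}
Let $j\geq0$ and $c\geq1$, and suppose that $F$ satisfies $(\mathrm{R}_{j+c})$. If $z\in K_n(F)/p^{j+c}$ is killed by $p^j$, then its image in $K_n(F)/p^c$ is zero.
\end{lemma}

\begin{proof}
In characteristic $p$ this follows from (5.), and it is clear if $n=0$ or $j=0$. In the remaining case, consider the exact sequence of Galois modules
$$
0\to\Z/p^c(n)\xrightarrow{\ \iota\ }\Z/p^{j+c}(n)\xrightarrow{\ \rho\ }\Z/p^j(n)\to0 .
$$
Since $F$ contains a primitive $p^{j+c}$-th root of unity, $\rho$ is isomorphic to the reduction map $\Z/p^{j+c}(n-1)\to\Z/p^j(n-1)$. By (4.), the map which it induces on $H^{n-1}$ is therefore isomorphic to
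$$
K_{n-1}(F)/p^{j+c}\to K_{n-1}(F)/p^j ,
$$
which is surjective. Hence $\iota$ is injective on $H^n$.

The composition of the reduction $\Z/p^{j+c}(n)\to\Z/p^c(n)$ with $\iota$ is multiplication by $p^j$. So the reduction of $z$ lies in the kernel of $\iota$ on $H^n$. Using (4.) again, we conclude that it is zero.
\end{proof}

\section{Descent of divisibility}

\subsection{The main formula}

We allow $L$ to be a product of fields, so that the statement can be used after base change.

\begin{prop}\label{descent}
Let $L$ be a finite product of finite field extensions of $F$, with $\dim_FL=up^j$ and $u$ prime to $p$. Let $c,e\geq1$, and suppose that $F$ satisfies $(\mathrm{R}_{j+c})$. For $i=1,\dots,r$, let $x_i\in K_{n_i}(F)$ and $y_i\in K_{n_i}(L)$, with $n_i\geq1$, be such that
$$
(x_i)_L=p^ey_i .
$$
Let $k_i\geq1$ be integers, with $k_i=1$ for $n_i$ odd, and put $w=e(k_1+\dots+k_r)$. If $w\geq j$, then
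$$
u\,\gamma_{k_1}(x_1)\cdots\gamma_{k_r}(x_r)
=p^{w-j}\,N\bigl(\gamma_{k_1}(y_1)\cdots\gamma_{k_r}(y_r)\bigr)
$$
in $K_*(F)/p^c$.
\end{prop}

\begin{proof}
Condition $(\mathrm{R}_{j+c})$ implies that $-1$ is a $p^{j+c}$-th power in $F$, also when $F$ has characteristic $p$. So we can form the products
$$
X=\prod_i\gamma_{k_i}(x_i)\in K_*(F)/p^{j+c},\qquad
Y=\prod_i\gamma_{k_i}(y_i)\in K_*(L)/p^{j+c},
$$
the second one factor by factor. By Lemma~\ref{gamma}, $X_L=p^wY$. Applying the transfer we get $up^jX=p^wN(Y)$, that is,
$$
p^j\bigl(uX-p^{w-j}N(Y)\bigr)=0 .
$$
By Lemma~\ref{cancel}, $uX-p^{w-j}N(Y)$ vanishes modulo $p^c$. Since divided powers commute with reduction modulo $p^c$, this is the required formula.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
Lift each $x_i$ to $K_*(F)$. Its restriction to $L$ is divisible by $p$, so Proposition~\ref{descent} applies with $c=e=1$. As $w>j$, the right hand side of the formula is zero modulo $p$, while $u$ is invertible.
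\end{proof}

\subsection{Central simple algebras}

We now prove Theorem~\ref{algebras}. Let $L$ be a maximal subfield of the division algebra equivalent to $A$. It splits $A$, and its degree is $p^{j'}$ for some $j'\leq j$. Choose $x\in K_2(F)$ representing $A$. By (4.) for the field $L$, we have $x_L\in p^eK_2(L)$.

If $ek\leq j$, then $\nu(k)=e$ and the bound is trivial. Otherwise put $c=\min(e,ek-j)\geq1$. The field $F$ satisfies $(\mathrm{R}_{j'+c})$, and $ek-j'\geq c$. So Proposition~\ref{descent} shows that $\gamma_k(x)$ vanishes modulo $p^c$. Hence $\gamma_k(A)$ is a multiple of $p^c$ in $K_{2k}(F)/p^e$, and is killed by $p^{e-c}=p^{\nu(k)}$.

It remains to show that the bound is attained. Write $j=le+r$ with $0\leq r<e$. Let $F=\mathbb C(a_1,b_1,\dots,a_{l+1},b_{l+1})$ be a field of rational functions, and let $A$ have class
$$
x=\{a_1,b_1\}+\dots+\{a_l,b_l\}+p^{e-r}\{a_{l+1},b_{l+1}\}\ \in K_2(F)/p^e .
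$$
This class is killed by adjoining $p^e$-th roots of $a_1,\dots,a_l$ and a $p^r$-th root of $a_{l+1}$. Therefore the index of $A$ divides $p^j$.

For $k\leq l+1$, the successive residues along $a_1,b_1,\dots,a_k,b_k$ define a homomorphism $K_{2k}(F)/p^e\to\Z/p^e$. It sends $\{a_1,b_1,\dots,a_k,b_k\}$ to $\pm1$, and it kills every other product of $k$ of the symbols $\{a_i,b_i\}$. By $(*)$, it sends $\gamma_k(x)$ to $\pm1$ for $k\leq l$, and to $\pm p^{e-r}$ for $k=l+1$. Since $\nu(k)=e$ for $k\leq l$, $\nu(l+1)=r$, and $\nu(k)=0$ for $k>l+1$, the proof of Theorem~\ref{algebras} is complete. \qed

\subsection{Splitting varieties and quadratic forms}

The \emph{index} of a variety is the greatest common divisor of the degrees of its closed points.

\begin{cor}
Let $X$ be a regular integral scheme of finite type over $F$, and let $p^j$ be the largest power of $p$ dividing its index. If $F$ satisfies $(\mathrm{R}_{j+1})$, the conclusion of Theorem~\ref{main} holds for the kernel of $k_*(F)\to k_*(F(X))$.
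\end{cor}

\begin{proof}
There is a closed point of $X$ whose residue field $L$ has degree exactly divisible by $p^j$. Choose a regular system of parameters at this point. Composing the corresponding maps $s_\pi$ of (2.), we obtain a homomorphism $k_*(F(X))\to k_*(L)$ whose composition with $k_*(F)\to k_*(F(X))$ is the restriction to $L$. So a class which vanishes over $F(X)$ vanishes over $L$, and Theorem~\ref{main} applies.
\end{proof}

Following \cite{Milnor}, the Stiefel--Whitney class $w_i(\varphi)\in K_i(F)/2$ of a quadratic form $\varphi=\langle a_1,\dots,a_n\rangle$ is the $i$-th elementary symmetric function of $\{a_1\},\dots,\{a_n\}$.

\begin{cor}
Suppose that $F$ contains a primitive $2^{j+2}$-th root of unity. If the Brauer class $w_2(\varphi)$ has index at most $2^j$, then $w_i(\varphi)=0$ for all $i\geq2j+2$, whatever the dimension of $\varphi$.
\end{cor}

\begin{proof}
Each $\{a_i\}$ has square zero modulo $2$. A set with $2k$ elements has an odd number of partitions into pairs, so $(*)$ gives $\gamma_k(w_2)=w_{2k}$. Also $w_1w_{2k}=(2k+1)w_{2k+1}=w_{2k+1}$. By Theorem~\ref{main}, $\gamma_k(w_2)=0$ for $k>j$.
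\end{proof}

\section{Fields with few roots of unity}

\subsection{The cyclotomic kernel}

In this subsection $F$ has characteristic different from $p$. It contains a primitive $p$-th root of unity, and also $\sqrt{-1}$ if $p=2$. We use this root and (4.) to identify $k_*(E)$ with $H^*(E,\F_p)$ for every extension $E$ of $F$. Put $E_\infty=E(\mu_{p^\infty})$ and
$$
J(E)=\ker\bigl(k_*(E)\to k_*(E_\infty)\bigr).
$$
This is a homogeneous ideal, and it is stable under $\gamma_k$ for $k\geq1$.

The group $\Gamma=\mathrm{Gal}(F_\infty/F)$ is a closed subgroup of $1+2p\Z_p$. It is therefore either trivial, in which case $J(F)=0$, or isomorphic to $\Z_p$. In the second case choose a topological generator $\sigma$. Let $C$ be the group of continuous functions $\Gamma\to\F_p$, on which $\Gamma$ acts by translation. The sequence of Galois modules
$$
0\to\F_p\to C\xrightarrow{\ \sigma-1\ }C\to0\leqno(**)
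$$
is exact, because the partial sums of a function $\Z\to\F_p$ of period $p^m$ have period $p^{m+1}$. By Shapiro's lemma $H^*(F,C)=k_*(F_\infty)$, and the first map in $(**)$ induces restriction. So $J(F)$ is the image of the connecting homomorphism
$$
\delta:k_{*-1}(F_\infty)\to k_*(F).
$$

\begin{lemma}\label{square}
$J(F)^2=0$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma\simeq\Z_p$. Connecting homomorphisms are compatible with cup products. Hence, for homogeneous $z\in J(F)$ and $y\in k_*(F_\infty)$, we have $z\,\delta(y)=\pm\delta(z_{F_\infty}y)=0$.
\end{proof}

The next lemma is an analogue, for the cyclotomic tower and in all even degrees, of Sivatski's theorem on cyclic splitting fields \cite{Sivatski}.

\begin{lemma}\label{gammaJ}
If $z\in J(F)$ has even degree $n>0$, then $\gamma_k(z)=0$ for all $k\geq2$.
\end{lemma}

\begin{proof}
Again we may assume that $\Gamma\simeq\Z_p$. We first deform $z$ to zero inside $J$. Write $z=\delta(y)$, where
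$$
y=\sum_i\{y_{i,1},\dots,y_{i,n-1}\},\qquad y_{i,l}\in F_\infty^\times .
$$
Let $R$ be the semilocal ring of $\mathrm{Spec}\,F[t]$ at the points $0$ and $1$. The polynomials $y_{i,l}(t)=1+t(y_{i,l}-1)$ vanish at neither point, so they are units in $R\otimes_FF_\infty$. Taking cup products of their Kummer classes, and summing over $i$, we obtain
$$
y(t)\in H^{n-1}_{\text{\'et}}(R\otimes_FF_\infty,\F_p)=H^{n-1}_{\text{\'et}}(R,C).
$$
Its value at $t=1$ is $y$. Its value at $t=0$ is zero, since $n-1\geq1$. Apply to $y(t)$ the connecting homomorphism of $(**)$ over $R$, and let $Z\in k_n(F(t))$ be the restriction of the result to the generic point. By the naturality of $\delta$,
$$
Z\in J(F(t)),\qquad s_t(Z)=0,\qquad s_{t-1}(Z)=z .
$$

We claim that $\gamma_k(Z)$ has no residues on the affine line. Let $v$ be a closed point, with uniformizer $\pi$ and residue field $\kappa$, and write $\Theta_\pi(Z)=z_0+\xi z_1$. The extension $F_\infty(t)/F(t)$ is unramified at $v$, and its residue fields there are isomorphic to $\kappa_\infty$. Since $Z$ vanishes over $F_\infty(t)$, both $z_0$ and $z_1$ belong to $J(\kappa)$. By Lemma~\ref{gamma}, 1) and 5),
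$$
\Theta_\pi(\gamma_k(Z))=\gamma_k(z_0)+\xi\,\gamma_{k-1}(z_0)\,z_1 .
$$
As $k\geq2$, the class $\gamma_{k-1}(z_0)$ lies in $J(\kappa)$. So $\partial_v(\gamma_k(Z))=\gamma_{k-1}(z_0)z_1$ is zero, by Lemma~\ref{square} for the field $\kappa$. This proves the claim.

By (3.), $\gamma_k(Z)$ therefore comes from $k_*(F)$, and its specializations at $0$ and $1$ agree. Thus
$$
\gamma_k(z)=s_{t-1}(\gamma_k(Z))=s_t(\gamma_k(Z))=\gamma_k(0)=0 .
$$
\end{proof}

\subsection{A linear bound}

We can now prove Theorem~\ref{general}. If $j=0$, the transfer shows that $I=0$. In characteristic $p$ the result follows from Theorem~\ref{main}. So assume that $j\geq1$ and that $F$ has characteristic different from $p$.

The extensions $F(\mu_p)/F$ and $L(\mu_p)/L$ have degree prime to $p$. Hence $k_*(F)\to k_*(F(\mu_p))$ is injective, and replacing $L/F$ by $L(\mu_p)/F(\mu_p)$ does not change $j$. We may therefore suppose that $F$ is as in the previous subsection. Write $J=J(F)$.

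By a \emph{monomial of weight} $w$ we mean a product $\prod_i\gamma_{k_i}(x_i)$, where the $x_i\in I$ are homogeneous of positive degree, $k_i\geq1$, and $\sum k_i=w$. Every monomial of positive weight lies in $I$.

\begin{lemma}\label{weights}
A monomial of weight greater than $j$ lies in $I\cap J$. Its product with any monomial of weight at least $j$ is zero.
\end{lemma}

\begin{proof}
Let $X=\prod\gamma_{k_i}(x_i)$ have weight $w\geq j$. Lift the $x_i$ to $K_*(F)$, write $(x_i)_L=py_i$, and put $Y=\prod\gamma_{k_i}(y_i)\in k_*(L)$. Write also $[L:F]=up^j$.

The field $F_\infty$ satisfies $(\mathrm{R}_{j+1})$, and $L\otimes_FF_\infty$ is a product of fields, of dimension $up^j$ over $F_\infty$. Apply Proposition~\ref{descent} to this algebra, with $c=e=1$. By the base change formula in (1.), we obtain
$$
uX-p^{w-j}N_{L/F}(Y)\in J .
$$
For $w>j$ this gives the first assertion. For any $w\geq j$ it shows that $X\in N(k_*(L))+J$. Now $I\cdot N(k_*(L))=0$ by the projection formula, and $J^2=0$ by Lemma~\ref{square}. So $X$ annihilates $I\cap J$, which gives the second assertion.
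\end{proof}

The ideal $I$ is homogeneous and vanishes in degree zero. A product of $2j+1$ of its homogeneous elements is the product of a monomial of weight $j+1$ and one of weight $j$. This proves i).

For ii), write $k=aq+r$ with $0\leq r<q$. By Lemma~\ref{gamma}, 3) and 4),
$$
\gamma_a(\gamma_q(x))\,\gamma_r(x)
=\binom{aq+r}{r}\,\prod_{i=1}^a\binom{iq-1}{q-1}\cdot\gamma_k(x).
$$
Since $q$ is a power of $p$, all these binomial coefficients are congruent to $1$ modulo $p$, by Lucas's theorem. So the left hand side equals $\gamma_k(x)$.

As $q>j$, Lemma~\ref{weights} shows that $\gamma_q(x)\in J$. If $a\geq2$, then $\gamma_a(\gamma_q(x))=0$ by Lemma~\ref{gammaJ}. Otherwise the hypothesis $k\geq q+j$ gives $a=1$ and $r\geq j$, and then $\gamma_q(x)\gamma_r(x)=0$ by Lemma~\ref{weights}. This completes the proof of Theorem~\ref{general}. \qed

\begin{remark}
For $p=2$ some hypothesis on $-1$ is necessary. The class $\{-1\}\in K_1(\mathbb R)/2$ is killed by a quadratic extension, and it is not nilpotent.
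\end{remark}

\end{document}
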